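# A maximum principle for fractional collocation methods of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that piecewise polynomial collocation for the Caputo derivative and for Abel's integral operator satisfies a discrete maximum principle. It holds for every polynomial degree and on every mesh, under an explicit condition met by the Gauss, Radau and equispaced points. We use it to settle the convergence problem for discontinuous collocation of first-kind Abel equations: these points are quasi-optimal at every degree, and one determinant condition characterizes convergence for all continuous solutions on uniform and graded meshes. We also prove convergence of arbitrarily high order for subdiffusion and for Caputo boundary value problems with singular solutions. Finally, we show that the Stynes–Gracia difference scheme is first-order convergent.

## 1. Introduction

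### 1.1 Setting

Fix $0<\alpha<1$, and put $\beta=1-\alpha$ and $\delta=1+\alpha$. Let $k_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$ for $t>0$ and $k_\gamma(t)=0$ otherwise. Write $J^\gamma v=k_\gamma*v$, where $*$ is convolution on $(0,t)$. The Caputo derivatives are $D^\alpha u=J^\beta u'$ and $D^\delta u=J^\beta u''$.

A mesh $0=t_0<\dots<t_N=1$ has cells $I_n=(t_{n-1},t_n]$ of length $h_n$. It is *graded* if $t_n=(n/N)^r$ with $r\ge1$, which includes the uniform mesh. Fix $0<c_1<\dots<c_m\le1$. The collocation points are $t_{n,i}=t_{n-1}+c_ih_n$.

Let $S$ be the space of piecewise polynomials of degree less than $m$, with no continuity imposed. Let $E_n(y)$ be the error of best uniform approximation to $y$ on $I_n$ by polynomials of degree less than $m$.

The collocation solution $y_h=\Lambda y\in S$ of Abel's equation $J^\beta y=f$ is defined by
$$J^\beta y_h(t_{n,i})=f(t_{n,i})\qquad\text{for all }n,i.\tag{1.1}$$
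Taking $y=u'$ or $y=u''$ gives direct discretizations of the Caputo derivatives. For $m=1$ and $c_1=1$, these underlie the L1 scheme and the scheme of Stynes and Gracia [19], respectively.

### 1.2 What was known

**Boundary value problems.** Stynes and Gracia [19] proved an $O(h^{\delta-1})$ error bound by an M-matrix argument that excludes a Dirichlet condition at $0$. They asked why first order is observed, and how to treat higher orders and graded meshes. Almost first order was later proved for a related derivative [9]. High order is known for methods that first convert the problem to a second-kind integral equation [11, 15].

**Abel's equation.** For first-kind Volterra equations with smooth kernels and solutions, collocation converges exactly when $\prod_i(1-c_i)/c_i\le1$ [3, Ch. 2]. Finding the corresponding conditions for (1.1) is a long-standing open problem of Brunner [2], [3, Ch. 6]. Convergence is known for particular low-order rules on uniform meshes [4, 16, 21]. Even the case $m=1$ is described as open in [13].

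**Subdiffusion.** Discrete maximum principles give order $2-\alpha$ for the L1 scheme [20]. Order $3-\alpha$ is known for L2 schemes, by monotonicity arguments that involve step-ratio conditions [10, 12, 17]. For collocation of arbitrary degree, Franz and Kopteva established a posteriori bounds and solvability [6, 7, 8]. I know of no stability theorem or a priori error bound at arbitrary degree that is uniform in the spatial operator.

Convolution quadrature and Galerkin methods reach high order by other means (see, for example, [5, 14]). Their analyses do not cover (1.1).

### 1.3 New results

Put
$$\omega(\theta)=\prod_{i=1}^m(1-\theta/c_i).$$
We use three conditions:

- **(A+)** $|\omega(\theta)|<1$ for $0<\theta\le1$.
- **(A)** $|\omega(\theta)|\le1$ for $0\le\theta\le1$.
- **(B)** $|\omega(\theta)|\le\omega(\theta-1)$ for $0\le\theta\le1$.

Since $\omega(-x)$ increases from $1$ for $x\ge0$, we have (A+) ⇒ (A) ⇒ (B).

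The standard points satisfy these conditions for every $m$. In the table, $x=1-2\theta$ and $L_m$ is the Legendre polynomial.

| Points | $\omega$ | Condition |
|---|---|---|
| Gauss | $L_m(x)$ | (A) |
| Radau, $c_m=1$ | $\frac12(L_m(x)+L_{m-1}(x))$ | (A+) |
| Lobatto, omitting $0$ | $(1+x)L_m'(x)/(2L_m'(1))$ | (A+) |
| $c_i=i/m$ | $\prod_i(i-m\theta)/m!$ | (A+) |

The first three rows follow from $|L_m|<1$ and $|L_m'|\le L_m'(1)$ on $(-1,1)$. In the last row, $|\omega|<(j-1)!\,(m-j+1)!/m!\le1$ when $j-1<m\theta\le j$.

Condition (B) holds whenever $c_i+c_{m+1-i}\ge1$ for all $i$, because then $|\theta-c_i|\le1-\theta+c_{m+1-i}$. In particular, it holds for all symmetric points.

**Theorem 1 (maximum principle).** *Take any mesh and any $\lambda\ge0$. Let $U$ be continuous with $U(0)=0$ and $U'\in S$, and put $F=D^\alpha U+\lambda U$.*

*(a) Assume (A). If $F$ vanishes at the collocation points in $I_n$, then*
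$$\sup_{I_n}|F|\le\max_{[0,t_{n-1}]}|F|.$$
*Conversely, if this implication holds for all meshes and all $\lambda\ge0$, then (A) holds.*

*(b) Assume (A+), or assume (A) and $\lambda=0$. Then $\|F\|_\infty\le C\max_{n,i}|F(t_{n,i})|$, where $C$ depends only on $\alpha$ and the $c_i$.*

For $|z|<1$ define
$$\Delta(z)=(1-z)^{m+\beta}\det\Big[\sum_{n\ge0}(n+c_i)^{\beta+j-1}z^n\Big]_{i,j=1}^m.$$
We show in §4.1 that $\Delta$ extends continuously to $|z|\le1$. The *root condition* is:

- **(R)** $\Delta(z)\ne0$ for $|z|\le1$.

**Theorem 2 (Abel's equation).**

*(a) Assume (A). On every mesh and for every bounded $y$,*
$$\sup_{I_n}|y-y_h|\le C\max_{j\le n}\,(h_j/h_n)^\beta E_j(y),$$
*where $C$ depends only on $\alpha$ and the $c_i$.*

*(b) Fix $r\ge1$. On graded meshes, $y_h\to y$ uniformly for every $y\in C[0,1]$ if and only if (R) holds. In that case*
$$\|y-y_h\|_\infty\le C\max_nE_n(y).\tag{1.2}$$

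*(c) Condition (B) implies (R), for every $\alpha$.*

*(d) For $m=1$, (R) holds if and only if $c_1>c^*$. Here $c^*\in(0,\frac12)$ is the unique root in $(0,1)$ of $\zeta(-\beta,\frac c2)=\zeta(-\beta,\frac{c+1}2)$, with $\zeta$ the Hurwitz zeta function.*

*(e) The points $(\epsilon,2\epsilon,1)$ violate (R) for small $\epsilon$. Thus the smooth-kernel criterion is not sufficient for Abel's equation.*

Part (a) also gives (1.2) on any family of meshes for which $h_j/h_n$ is bounded when $j\le n$. Estimate (1.2) gives order $m$ for $y\in C^m$. It also gives $O(N^{-m})$ if $|y^{(j)}(t)|\le Ct^{\sigma-j}$ for $1\le j\le m$, with $0<\sigma\le1$ and $r\ge m/\sigma$. Corollary 3.1 extends (1.2) to variable kernels.

Next let $A\ge0$ be a self-adjoint operator on a Hilbert space $H$ with an orthonormal eigenbasis. Consider the subdiffusion problem
$$D^\alpha u+Au=f,\qquad u(0)=u_0.$$
Let $u_h$ be the continuous piecewise polynomial of degree at most $m$ that has $u_h(0)=u_0$ and satisfies the equation at all $t_{n,i}$. Both equations are read componentwise in the eigenbasis.

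**Theorem 3 (subdiffusion).** *Assume (A+). Suppose that $u\in C([0,1];H)\cap C^{m+2}((0,1];H)$ and $\|u^{(j)}(t)\|\le Mt^{\sigma-j}$ for $1\le j\le m+2$, where $0<\sigma\le1$. On graded meshes with $r>(m+1-\alpha)/\sigma$,*
$$\max_{0\le t\le1}\|u(t)-u_h(t)\|\le CMN^{-(m+1-\alpha)}\qquad\text{for all }N\ge1.$$
*The constant $C$ is independent of $A$.*

Finally, consider the problem of [19]:
$$\begin{gathered}Lu:=-D^\delta u+bu'+cu=f,\\ \mathcal B_0u:=u(0)-\alpha_0u'(0)=\gamma_0,\qquad \mathcal B_1u:=u(1)+\alpha_1u'(1)=\gamma_1.\end{gathered}\tag{1.3}$$

**Theorem 4 (boundary value problem).** *Let $\alpha_0,\alpha_1\ge0$ and $b,c,f\in C^{m+1}[0,1]$. Assume that the homogeneous problem has no nonzero solution with $u\in C^1[0,1]$ and $D^\delta u\in C[0,1]$. Let $N$ be sufficiently large.*

*(a) Assume (R) and use a graded mesh. There is a unique $u_h\in C^1[0,1]$ with $u_h''\in S$ that satisfies the boundary conditions and $Lu_h(t_{n,i})=f(t_{n,i})$. It obeys*
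$$\|u-u_h\|_\infty+\sup_t\,t^{2-\delta}|u'(t)-u_h'(t)|\le CN^{-\min\{r,\,m+2-\delta\}},$$
*with an extra factor $\log N$ if $r=m+2-\delta$.*

*(b) Take $m=1$. The difference scheme of [19] has a unique solution, and $\max_j|u(t_j)-u_j|\le Ch$.*

Theorem 4 allows Dirichlet conditions and needs no sign condition on $c$.

The main idea is to apply the maximum principle to the *residual between the collocation points*. On each cell, the residual equals a local error plus an integral of its own past. The kernel of this integral has one sign and mass at most $|\omega(\theta)|$.

Below, $C$ denotes constants independent of $N$. In §2 they depend only on $\alpha$ and the $c_i$.

## 2. The maximum principle

Fix $\lambda\ge0$ and put $k=k_\beta+\lambda$. Then $D^\alpha U+\lambda U=k*U'$ when $U(0)=0$. Fix a cell $I_n=(a,a+h]$, and write $\tau=\theta h$ and $e_a=e(a+\cdot)$. Define
$$\varphi_j(\tau)=\frac{\tau^{j-\alpha}}{\Gamma(j+\beta)}+\lambda\frac{\tau^j}{j!},\qquad V=\operatorname{span}\{\varphi_1,\dots,\varphi_m\}.$$
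Then $\varphi_0=k$, $\varphi_j'=\varphi_{j-1}$ for $j\ge1$, and $V=\{k*p:\deg p<m\}$. Also put
$$\eta=\frac{\lambda h^\alpha}{1+\lambda h^\alpha},\qquad\chi(\theta)=(1-\eta)\theta^\beta+\eta\theta.$$
Note that $\theta\le\chi(\theta)\le1$ on $[0,1]$.

We use two classical facts. First, $\det[x_i^{\mu_j}]>0$ when the $x_i>0$ and the $\mu_j$ are strictly increasing. Second, by Descartes' rule, a nonzero combination of $m+1$ real powers has at most $m$ positive zeros, counted with multiplicity. If it has $m$, its coefficients are nonzero and alternate in sign.

### 2.1 Interpolation on one cell

**Lemma 2.1.**

*(i) A nontrivial combination of $\varphi_0,\dots,\varphi_m$ has at most $m$ distinct positive zeros.*

*(ii) Every $g$ has a unique interpolant $\Pi g\in V$ at the points $c_ih$, and $|\Pi g(\theta h)|\le C\chi(\theta)\max_i|g(c_ih)|$.*

*(iii) Put $Q=\mathrm{Id}-\Pi$. Then $|Q(k*e_a)(\theta h)|\le C(h^\beta+\lambda h)E_n(e)\chi(\theta)$.*

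*Proof.* Up to a positive factor, $\varphi_j(\theta h)$ equals
$$\psi_j(\theta)=(1-\eta)\frac{\theta^{j-\alpha}}{\Gamma(j+\beta)}+\eta\frac{\theta^j}{j!}.$$
Expand a determinant $\det[\psi_j(x_i)]$ multilinearly in its columns, as in [8]. Every choice of exponents $\mu_j\in\{j-\alpha,j\}$ is strictly increasing, so the determinant is positive for all $\eta\in[0,1]$. This proves (i) and unique interpolation.

By compactness in $\eta$, the inverse of $[\psi_j(c_i)]_{i,j=1}^m$ is uniformly bounded. Since $0\le\psi_j\le C\chi$ for $j\ge1$, (ii) follows.

For (iii), let $p$ be the best approximation to $e_a$. Then $Q(k*p)=0$ and
$$|k*(e_a-p)|\le E_n(e)\varphi_1\le C(h^\beta+\lambda h)E_n(e)\chi.$$
Now apply (ii). ∎

In particular, (1.1) and each component of the scheme in Theorem 3 can be solved uniquely, cell by cell.

**Lemma 2.2.** *Let $\Omega=Q1$. Then $|\Omega(\theta h)|\le|\omega(\theta)|$. If (A+) holds, or if (A) holds and $\lambda=0$, then*
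$$|\Omega(\theta h)|\le1-\kappa\chi(\theta)\qquad(0\le\theta\le1),$$
*with $\kappa>0$ depending only on $\alpha$ and the $c_i$.*

*Proof.* For $\mu\in\prod_{j=1}^m\{j-\alpha,j\}$, let $\Omega_\mu(\theta)=1+\sum_ja_j\theta^{\mu_j}$ be the function of this form that vanishes at all $c_i$. By Descartes' rule, $a_j$ has sign $(-1)^j$ and $\Omega_\mu$ has the sign of $\omega$ on $(0,\infty)$. Also $\Omega_{(1,\dots,m)}=\omega$.

The following comparison is in the spirit of Smith [18]. Let $\mu'$ arise from $\mu$ by raising $\mu_j$ from $j-\alpha$ to $j$. The difference $\Omega_{\mu'}-\Omega_\mu$ is a nonzero combination of $m+1$ powers and vanishes at the $c_i$. Its $j$th coefficient is $-a_j$, which has sign $(-1)^{j-1}$. By alternation its first coefficient is positive, so the difference has the sign of $\omega$. Hence $|\Omega_\mu|<|\Omega_{\mu'}|$ at every $\theta>0$ other than the $c_i$.

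It follows that $|\Omega_\mu|\le|\omega|$, with strict inequality at those $\theta$ if $\mu\ne(1,\dots,m)$.

By Cramer's rule,
$$\Omega(\theta h)=\det\begin{bmatrix}1&\psi_j(\theta)\\ \mathbf 1&\psi_j(c_i)\end{bmatrix}\Big/\det[\psi_j(c_i)].$$
Expanding both determinants multilinearly shows that $\Omega(\theta h)$ is a convex combination of the $\Omega_\mu(\theta)$. This proves the first claim.

The weight of $\mu$ is comparable to $(1-\eta)^q\eta^{m-q}$, where $q$ is the number of noninteger entries of $\mu$. So the total weight $w$ of those $\mu$ with $\mu_1=\beta$ satisfies $w\ge(1-\eta)/C$.

Under either hypothesis, each $\Omega_\mu$ of nonzero weight satisfies $|\Omega_\mu|<1$ on $(0,1]$. Since $a_1<0$, this gives $1-|\Omega_\mu(\theta)|\ge\kappa_0\theta^{\mu_1}$ for some $\kappa_0>0$. Therefore
$$1-|\Omega(\theta h)|\ge\kappa_0\big(\theta+w(\theta^\beta-\theta)\big)\ge\kappa\chi(\theta).\qquad∎$$

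**Lemma 2.3.** *For $\xi>0$ put $g_\xi=k*e^{-\xi\,\cdot}$. For fixed $\tau>0$, the sign of $Qg_\xi(\tau)$ is independent of $\xi$.*

*Proof.* Put $v=Qg_\xi$. It vanishes at $0$ and at the $m$ points $c_ih$. Since $g_\xi'+\xi g_\xi=\varphi_0$, we have $v'+\xi v\in\operatorname{span}\{\varphi_0,\dots,\varphi_m\}$.

Suppose $v$ had another positive zero. Rolle's theorem applied to $e^{\xi\tau}v$ would give $m+1$ positive zeros of $v'+\xi v$. By Lemma 2.1(i), $v'+\xi v\equiv0$, and so $v\equiv0$. Then $k*e^{-\xi\,\cdot}=k*p$ on $(0,\infty)$ for a polynomial $p$. Taking Laplace transforms shows that this is impossible.

Thus $Qg_\xi(\tau)\ne0$ unless $\tau$ is one of the $c_ih$. Continuity in $\xi$ finishes the proof. ∎

### 2.2 The history term

The Laplace transform of $k$ is $\hat k(s)=(s^\alpha+\lambda)/s$. Cauchy's formula on a contour around the negative axis gives the standard representation
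$$\frac1{s^\alpha+\lambda}=\int_0^\infty\frac{\rho(\xi)\,d\xi}{s+\xi},\qquad\rho(\xi)=\frac{\xi^\alpha\sin\pi\alpha}{\pi|\xi^\alpha e^{i\pi\alpha}+\lambda|^2}>0.$$
Hence $\ell(t)=\int_0^\infty e^{-\xi t}\rho(\xi)\,d\xi$ is positive and satisfies $\ell*k=1$. Define
$$P(\tau,x)=\int_0^\infty\xi e^{-\xi x}g_\xi(\tau)\rho(\xi)\,d\xi>0.$$
Then $\int_0^\infty P(\tau,x)\,dx=(k*\ell)(\tau)=1$.

**Lemma 2.4.** *For $a,\tau>0$,*
$$k(a+\tau)=\int_0^aP(\tau,x)k(a-x)\,dx.\tag{2.1}$$
*If $e\in L^1(0,1)$ is locally bounded on $(0,1]$ and $R=k*e$, then*
$$R(a+\tau)=(k*e_a)(\tau)+\int_0^aP(\tau,x)R(a-x)\,dx.\tag{2.2}$$

*Proof.* The right side of (2.1) equals $\int_0^\infty g_\xi(a)g_\xi(\tau)\xi\rho(\xi)\,d\xi$. This is continuous in $(a,\tau)$, since $g_\xi=O(1/(1+\xi))$ locally uniformly on $(0,\infty)$. Its double Laplace transform is
$$\hat k(p)\hat k(q)\int_0^\infty\frac{\xi\rho(\xi)\,d\xi}{(p+\xi)(q+\xi)}=\hat k(p)\hat k(q)\frac{p\hat\ell(p)-q\hat\ell(q)}{p-q}=\frac{\hat k(q)-\hat k(p)}{p-q}.$$
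This is also the double transform of $k(a+\tau)$, which proves (2.1).

For (2.2), replace $a$ by $a-s$ in (2.1), multiply by $e(s)$, and integrate over $0<s<a$. ∎

**Proposition 2.5.** *Put $W(\tau,x)=Q[P(\cdot,x)](\tau)$. With $e$ and $R$ as in Lemma 2.4, and $0<\tau\le h$,*
$$R(a+\tau)=\Pi R_a(\tau)+Q(k*e_a)(\tau)+\int_0^aW(\tau,x)R(a-x)\,dx.\tag{2.3}$$
*For fixed $\tau$, the function $W(\tau,\cdot)$ does not change sign, and*
$$\int_0^\infty|W(\tau,x)|\,dx=|\Omega(\tau)|.\tag{2.4}$$
*If $\lambda=0$, then*
$$P(\tau,x)=\frac{\sin\pi\beta}{\pi}\,\frac{(\tau/x)^\beta}{\tau+x},\qquad W(\tau,x)=P(\tau,x)\frac{\omega(\tau/h)}{\omega(-x/h)}.\tag{2.5}$$

*Proof.* Applying $Q$ to (2.2) gives (2.3). Next,
$$W(\tau,x)=\int_0^\infty\xi e^{-\xi x}\,Qg_\xi(\tau)\,\rho(\xi)\,d\xi$$
has one sign by Lemma 2.3. Its integral over $x$ is $Q1=\Omega$, which gives (2.4).

If $\lambda=0$, then $\ell=k_\alpha$ and
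$$P(\tau,x)=\frac{\sin\pi\beta}{\pi}\int_0^\tau\beta(\tau-s)^{\beta-1}(s+x)^{-\beta-1}\,ds.$$
The integrand has antiderivative $-(\tau+x)^{-1}\big((\tau-s)/(s+x)\big)^\beta$, which gives the formula for $P$. In this case $V$ consists of $\tau^\beta$ times polynomials of degree less than $m$. The polynomial interpolation error of $1/(\tau+x)$ is $\omega(\tau/h)/[(\tau+x)\omega(-x/h)]$, which gives the formula for $W$. ∎

The kernel $P$ in (2.5) is the classical Dynkin–Lamperti overshoot density of a stable subordinator.

### 2.3 Proof of Theorem 1

Take $e=U'$, so that $R=F$ and $Q(k*e_a)=0$. Put $d=\max_i|F(t_{n,i})|$. By (2.3), (2.4) and Lemma 2.1,
$$|F(a+\theta h)|\le Cd\,\chi(\theta)+|\Omega(\theta h)|\max_{[0,a]}|F|.$$
If $d=0$, Lemma 2.2 gives the inequality in (a). Under the hypotheses of (b), we have $|\Omega|\le1-\kappa\chi$. Induction over the cells then gives $\|F\|_\infty\le(C/\kappa)\max_{n,i}|F(t_{n,i})|$.

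For the converse in (a), take $U(t)=t$ on $I_1$, and determine $U$ on $I_2$ by $F(t_{2,i})=0$. Divide these equations by $\lambda$ and let $\lambda\to\infty$. They converge to the nonsingular system $U(t_{2,i})=0$. Hence $F(t_1+\theta h_2)/\lambda\to t_1\omega(\theta)$, while $\max_{[0,t_1]}|F|/\lambda\to t_1$. The maximum principle therefore forces (A). ∎

## 3. Abel's equation on arbitrary meshes

In this section and the next, $\lambda=0$.

*Proof of Theorem 2(a).* Put $e=y-y_h$ and $R=J^\beta e$. Then $R$ vanishes at the collocation points, and $E_n(e)=E_n(y)$. Proposition 2.5 and Lemmas 2.1 and 2.2 give
$$|R(a+\theta h)|\le Ch^\beta E_n(y)\,\theta^\beta+(1-\kappa\theta^\beta)\max_{[0,a]}|R|.$$
By induction,
$$\max_{[0,t_n]}|R|\le C\max_{j\le n}h_j^\beta E_j(y).\tag{3.1}$$

Evaluating (2.2) at $\tau=c_ih$ gives $|J^\beta e_a(c_ih)|\le\max_{[0,a]}|R|$. If $p$ is the best approximation to $e_a$, it follows that
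$$|J^\beta p(c_ih)|\le\max_{[0,a]}|R|+Ch^\beta E_n(y).$$
By unique interpolation and scaling, $\sup_{(0,h]}|p|\le Ch^{-\beta}\max_i|J^\beta p(c_ih)|$. Therefore
$$\sup_{I_n}|e|\le C\Big(E_n(y)+h_n^{-\beta}\max_{[0,t_{n-1}]}|R|\Big).\tag{3.2}$$
Combining (3.1) and (3.2) proves (a). ∎

Note that (3.2) holds for any choice of the $c_i$.

**Corollary 3.1.** *Consider $\int_0^t(t-s)^{-\alpha}K(t,s)y(s)\,ds=f(t)$, with $K\in C^1$ and $K(t,t)\ne0$. Take meshes with $\max h_n\to0$ on which (1.2) holds for all bounded $y$. On all sufficiently fine meshes, collocation for this equation has a unique solution in $S$, and it satisfies (1.2).*

*Proof.* Divide the equation by $\Gamma(\beta)K(t,t)$. This does not change the collocation solution, so we may assume $K(t,t)=1/\Gamma(\beta)$.

Applying $J^\alpha$ to the left side gives a Volterra operator with kernel
$$\frac1{\Gamma(\alpha)}\int_0^1(1-x)^{\alpha-1}x^{-\alpha}K(s+x(t-s),s)\,dx.$$
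This kernel is $C^1$ and equals $1$ on the diagonal. So the left side is $J^\beta(\mathrm{Id}+Z)y$, where $Z$ is a Volterra operator with continuous kernel. The collocation equations are then equivalent to
$$(\mathrm{Id}+\Lambda Z)(y-y_h)=y-\Lambda y.$$

The operator $Z:L^\infty\to C[0,1]$ is compact, and $\Lambda\to\mathrm{Id}$ strongly on $C[0,1]$. Hence $\|\Lambda Z-Z\|\to0$. Since $\mathrm{Id}+Z$ is invertible, the operators $\mathrm{Id}+\Lambda Z$ have uniformly bounded inverses on fine meshes. ∎

## 4. The root condition

Here $\Pi$, $Q$ and $V$ refer to $h=1$, and functions are complex-valued.

### 4.1 The symbol

For bounded $g$ on $(0,1)$ and $|z|<1$, put
$$\mathcal J_zg(\theta)=\sum_{l\ge0}z^l\int_0^1k_\beta(\theta+l-s)g(s)\,ds,\qquad\tilde{\mathcal J}_zg=\mathcal J_zg-(1-z)^{-\beta}\int_0^1g.$$
Thus $\mathcal J_zg$ is the fractional integral from $-\infty$ of the function that equals $z^lg(\theta)$ at $\theta-l$.

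The $l$th Taylor coefficient of $(1-z)^{-\beta}$ is $k_\beta(l)+O(l^{\beta-2})$. So the power series of $\tilde{\mathcal J}_zg$ converges absolutely in $C[0,1]$ for $|z|\le1$. For $\deg p<m$ and $\gamma\in\mathbb C$, define
$$\mathsf M(z)(p,\gamma)=\Big(\big(\tilde{\mathcal J}_zp(c_i)+\gamma\big)_{i=1}^m,\ \int_0^1p-(1-z)^\beta\gamma\Big)\in\mathbb C^{m+1}.$$
This square matrix is continuous on $|z|\le1$. For $|z|<1$, eliminating $\gamma$ gives
$$\det\mathsf M(z)=-(1-z)^\beta\det\big[\mathcal J_z[\theta^{j-1}](c_i)\big].$$

Now change to the basis $p_j=\sum_{n\ge0}z^n(\theta+n)^{j-1}$. This change is triangular with diagonal entries $(1-z)^{-1}$. The extension of $p_j$ described above is $\sum_nz^n(t+n)_+^{j-1}$, so
$$\mathcal J_zp_j(\theta)=\frac{\Gamma(j)}{\Gamma(j+\beta)}\sum_{n\ge0}z^n(\theta+n)^{\beta+j-1}.$$
Hence $\Delta$ is a nonzero constant multiple of $\det\mathsf M$. In particular, $\Delta$ is continuous on the closed disc, and (R) says that $\mathsf M(z)$ is invertible there.

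For $l\ge1$ define operators on $C[0,1]$ by
$$P_lv(\theta)=\int_0^1P(\theta,l-s)v(s)\,ds,\qquad T_l=QP_l.$$
The values at $\theta=0$ are the limits $P_1v(0)=v(1)$ and $P_lv(0)=0$ for $l\ge2$. By (2.5), $\|P_l\|=O(l^{-1-\beta})$. Put $\hat P(z)=\sum_lz^lP_l$ and $\hat T(z)=Q\hat P(z)$.

Call $(p,\gamma)$ *admissible* at $z$ if $\int_0^1p=(1-z)^\beta\gamma$. Admissible pairs form a space of dimension $m$.

**Lemma 4.1.** *For $|z|\le1$, the operator $\mathrm{Id}-\hat T(z)$ is invertible if and only if it is injective, and this holds if and only if $\Delta(z)\ne0$.*

*Proof.* **Step 1: the Fredholm alternative.** The operators $P_l$ with $l\ge2$ have continuous kernels, so they are compact.

The image under $P_1$ of a bounded sequence has a subsequence that converges boundedly and locally uniformly on $(0,1]$. Applying $P_1$ again gives uniform convergence, because $P(\theta,1-s)$ has mass at most $1$ and is bounded for $s\le\frac12$. So $P_1^2$ is compact.

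Since $\Pi$ has finite rank, $\hat T(z)^2$ is compact. Hence injectivity of $\mathrm{Id}-\hat T(z)$ implies invertibility.

**Step 2: the space $\mathcal N_z=\{v:(\mathrm{Id}-\hat P(z))v\in V\}$ has dimension at most $m$.** Suppose $v=\hat P(z)v\ne0$. Since $v(0)=zv(1)$, the maximum of $|v|$ is attained at some $\theta>0$. The kernel $P(\theta,\cdot)$ is positive with mass $1$, so $z^lv(s)=v(\theta)$ for all $l\ge1$ and all $s$. Thus $z=1$ and $v$ is constant. This settles the case $z\ne1$.

For $z=1$ the null space is one-dimensional, so it suffices to show that $\theta^\beta\in V$ is not in the range. Suppose $(\mathrm{Id}-\hat P(1))v=\theta^\beta$, where we may take $v$ real. Then $v(0)=v(1)$, so $v$ attains its minimum at some $\theta>0$. There the left side is nonpositive, a contradiction.

**Step 3: identification of $\mathcal N_z$.** We claim that for admissible $(p,\gamma)$, the function $v=\tilde{\mathcal J}_zp+\gamma$ satisfies
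$$(\mathrm{Id}-\hat P(z))v=J^\beta p.$$
For $|z|<1$ we have $v=\mathcal J_zp$, and the claim is (2.2) with the initial point sent to $-\infty$. For $|z|=1$ it follows by continuity, after adjusting the constant term of $p$ to keep the pair admissible.

The identity shows that $(p,\gamma)\mapsto v$ is injective. By Step 2, it maps the admissible pairs onto $\mathcal N_z$.

Finally, $v=\hat T(z)v$ holds exactly when $v\in\mathcal N_z$ and $v(c_i)=0$ for all $i$. This is equivalent to $\mathsf M(z)(p,\gamma)=0$. ∎

### 4.2 Sufficiency in Theorem 2(b)

We use Wiener's lemma in the form due to Bochner and Phillips [1]. If an operator-valued power series has summable coefficient norms and is invertible at every point of the closed unit disc, then its inverse is a power series with summable coefficient norms. The scalar lemma is a standard tool for Abel equations; see [16].

**Proposition 4.2.** *Assume (R), use a graded mesh, and let $\nu<r+m+\beta$. Let $R=J^\beta e$ be as in Lemma 2.4, and suppose that $R$ extends continuously to $[0,1]$. Put*
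$$d_1=\sup_{I_1}|R|,\qquad d_n=\max_i|R(t_{n,i})|+h_n^\beta E_n(e)\quad(n\ge2).$$
*Then $\max_nn^\nu\sup_{I_n}|R|\le C\max_nn^\nu d_n$.*

*Proof.* In this proof write $R_n(\theta)=R(t_{n-1}+\theta h_n)$. By (2.3) and Lemma 2.1,
$$R_n=D_n+\sum_{l=1}^{n-1}T_{n,l}R_{n-l},\qquad\|D_n\|\le Cd_n.$$
Here $T_{n,l}=QP_{n,l}$, where $P_{n,l}$ has kernel $(h_{n-l}/h_n)P(\theta,x_{n,l}(s))$ and
$$x_{n,l}(s)=\frac{t_{n-1}-t_{n-l}+(1-s)h_{n-l}}{h_n}.$$
These operators do not depend on $N$.

For fixed $l$ and $n\to\infty$, we have $h_{n-l}/h_n\to1$ and $x_{n,l}(s)/(l-s)\to1$ uniformly. By (2.5), the ratio of the kernels of $P_{n,l}$ and $P_l$ tends uniformly to $1$. So $\|T_{n,l}-T_l\|\to0$.

For $l\ge2$ we have $x_{n,l}\ge l/C$, and (2.5) gives
$$\|T_{n,l}\|\le C\Big(\frac{n-l}n\Big)^{r-1}l^{-1-\beta-m}.$$
It follows that
$$\epsilon_n:=\sum_{l=1}^{n-1}\Big\|\Big(\frac n{n-l}\Big)^\nu T_{n,l}-T_l\Big\|\longrightarrow0.$$
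Indeed, dominated convergence handles $l\le n/2$. The other terms contribute at most $o(1)+Cn^{\nu-r-\beta-m}\sum_{j\le n}j^{r-1-\nu}$, which tends to $0$.

By Lemma 4.1 and Wiener's lemma, $(\mathrm{Id}-\hat T(z))^{-1}=\sum_l\Theta_lz^l$ with $\sum_l\|\Theta_l\|<\infty$. Put $X_n=n^\nu R_n$ and $d=\max_nn^\nu d_n$. Then
$$\Big\|X_n-\sum_{l<n}T_lX_{n-l}\Big\|\le Cd+\epsilon_n\max_{j<n}\|X_j\|.$$
Convolving with $\Theta$ gives
$$\|X_n\|\le Cd+\epsilon_n'\max_{j<n}\|X_j\|,\qquad\epsilon_n'=\sum_{j\le n}\|\Theta_{n-j}\|\epsilon_j\to0.$$
Only finitely many $\epsilon_n'$ exceed $\frac12$, and they do not depend on $N$. Hence $\max_n\|X_n\|\le Cd$. ∎

Apply the proposition with $e=y-y_h$ and $\nu=-\beta(r-1)$. Since $h_n$ is comparable to $n^{r-1}N^{-r}$, we obtain $\sup_{I_n}|R|\le Ch_n^\beta\max_jE_j(y)$. The $h_n$ are nondecreasing, so (3.2) yields (1.2) for all bounded $y$. This gives convergence for all continuous $y$.

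### 4.3 Necessity in Theorem 2(b)

Suppose the method converges for all continuous $y$. By the uniform boundedness principle, $\|\Lambda y\|_\infty\le C\|y\|_\infty$ for all $N$. This bound extends to bounded measurable $y$, because $\Lambda y$ depends only on finitely many integrals of $y$ against $L^1$ functions.

Fix $q$ and apply the bound to functions supported in the last $q$ cells. After rescaling, these cells converge to $q$ unit cells as $N\to\infty$. So the same bound holds on $q$ unit cells, for every $q$.

Let $g$ be bounded and supported in $(0,1)$. Let $p_l$ be the piece on $(l,l+1]$ of its collocation solution on the unit mesh, written in the local variable. For $y=\sum_{j<q}s_jg(\cdot-j)$ with $|s_j|\le1$, the last piece of the collocation solution is $\sum_js_jp_{q-1-j}$.

Choosing the $s_j$ suitably gives $\sum_l|p_l(\theta)|\le C\|g\|_\infty$ for each $\theta$. Since the degrees are bounded, $\hat p(z)=\sum_lp_lz^l$ is continuous on $|z|\le1$.

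The collocation equations say that $\mathcal J_z(\hat p(z)-g)(c_i)=0$ for $|z|<1$. Hence
$$\gamma(z):=(1-z)^{-\beta}\int_0^1(\hat p(z)-g)=-\tilde{\mathcal J}_z(\hat p(z)-g)(c_i)$$
also extends continuously to the closed disc. For $|z|\le1$ we therefore have
$$\mathsf M(z)(\hat p(z),\gamma(z))=\Big(\big(\tilde{\mathcal J}_zg(c_i)\big)_i,\ \int_0^1g\Big).$$

The $m+1$ functionals of $g$ on the right are linearly independent. Indeed, the $i$th has density $k_\beta(c_i-s)$ plus a bounded function, and the last has density $1$. So the right side takes every value in $\mathbb C^{m+1}$. Thus $\mathsf M(z)$ is surjective, and (R) holds. ∎

### 4.4 Proof of Theorem 2(c)–(e)

**(c)** Suppose $v=\hat T(z)v\ne0$ with $|z|\le1$. By (2.5), $v=\omega w$, where
$$w(\theta)=\sum_{l\ge1}z^l\int_0^1P(\theta,l-s)\frac{v(s)}{\omega(s-l)}\,ds.$$
The function $w$ is continuous, with $w(0)=z\omega(1)w(1)$. Condition (B) gives $|\omega(1)|\le1$, so $|w|$ attains its maximum at some $\theta>0$.

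Condition (B) also gives
$$\frac{|v(s)|}{\omega(s-l)}\le\|w\|_\infty\frac{\omega(s-1)}{\omega(s-l)}.$$
The last ratio is $1$ for $l=1$ and less than $1$ for $l\ge2$. Hence $|w(\theta)|<\|w\|_\infty$, a contradiction. Lemma 4.1 now gives (R).

**(d)** Write $c=c_1$ and $\Delta(z)=(1-z)^\beta a(z)$, where
$$a(z)=c^\beta+\sum_{n\ge1}z^n\int_{n-1+c}^{n+c}\beta s^{\beta-1}\,ds=c^\beta+\int_0^1\frac{z\,d\mu(x)}{1-xz}.$$
The measure $\mu$ is positive, because $s^{\beta-1}$ is the Laplace transform of a positive function. So $a$ has no nonreal zeros and increases on $[-1,1)$. Also $a(0)>0$ and $\Delta(1)=\Gamma(1+\beta)$. Hence (R) is equivalent to $a(-1)>0$.

In the sense of Abel summation,
$$\tfrac12a(-1)=\sum_{n\ge0}(-1)^n(n+c)^\beta=2^\beta\big[\zeta(-\beta,\tfrac c2)-\zeta(-\beta,\tfrac{c+1}2)\big].$$
The derivative in $c$ is $\beta\sum_n(-1)^n(n+c)^{\beta-1}>0$, and the values at $c=0$ and $c=1$ are negatives of each other. So there is exactly one zero $c^*$. Part (c), applied with $c=\frac12$, gives $c^*<\frac12$.

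**(e)** Put $F_j(\theta)=\sum_nz^n(n+\theta)^{\beta+j-1}$, so that $F_j(\theta)=\theta^{\beta+j-1}+zF_j(1+\theta)$. In $\det[F_j(c_i)]$, subtract $z$ times the third row from the first two. Row $i=1,2$ becomes
$$\big((i\epsilon)^\beta+O(\epsilon),\ \ i\epsilon zF_2'(1)+o(\epsilon),\ \ i\epsilon zF_3'(1)+o(\epsilon)\big).$$
Therefore, locally uniformly in $|z|<1$,
$$\epsilon^{-1-\beta}\det[F_j(c_i)]\to(2-2^\beta)\,z\,(F_2'F_3-F_3'F_2)(1).$$
The last factor equals $-1$ at $z=0$, so the limit has a simple zero there. By Hurwitz's theorem, $\Delta$ has a zero in the disc for small $\epsilon$. ∎

## 5. Subdiffusion: proof of Theorem 3

Put $\sigma'=(m+\beta)/r<\sigma$ and $\varepsilon=N^{-(m+\beta)}$. Then $n^{-(m+\beta)}t_n^{\sigma'}=\varepsilon$ for every $n$.

**The scalar problem.** Let $A=\lambda\ge0$, and suppose that $|u^{(j)}(t)|\le M't^{\sigma'-j}$ for $j=1$ and $j=m+1$. Put $e=(u-u_h)'$ and $R=k*e$. Then $R$ vanishes at the collocation points, and $u-u_h=\ell*R$. Since $\ell>0$ and $\ell*k=1$, it suffices to prove
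$$|R(t)|\le CM'\varepsilon\,k(t),\tag{5.1}$$
with $C$ independent of $\lambda$. Let $B_n=\sup_{(0,t_n]}|R|/k$.

On $I_1$ we have $R=Q(k*u')$ and $|k*u'|(t)\le CM't^{\sigma'}k(t)$. Also $k(c_it_1)\le Ck(t)$ for $t\in I_1$. Lemma 2.1(ii) therefore gives $B_1\le CM'\varepsilon$.

Now let $n\ge2$ and $t=a+\tau\in I_n$, so that $h/a\le C/n$. We have
$$h^\beta+\lambda h\le C(h/t_n)^\beta t_nk(t_n),\qquad E_n(e)\le CM'h^mt_n^{\sigma'-m-1}.$$
By Lemma 2.1(iii), the local term in (2.3) is at most $CM'\varepsilon\chi\,k(t)$.

Since $W(\tau,\cdot)$ has one sign, (2.1) bounds the history term by
$$B_{n-1}\int_0^a|W(\tau,x)|k(a-x)\,dx=B_{n-1}\big|Q[k(a+\cdot)](\tau)\big|.$$
We have $|k(a+\tau)-k(a)|\le(\tau/a)k(a)\le C\chi k(a)/n$. Lemmas 2.1(ii) and 2.2 then give
$$\big|Q[k(a+\cdot)](\tau)\big|\le(1-\kappa\chi+C\chi/n)\,k(a).$$
Moreover $k(a)\le(1+\tau/a)k(t)$, because $tk(t)$ is increasing. Altogether,
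$$|R(t)|/k(t)\le CM'\varepsilon\chi+(1-\kappa\chi+C\chi/n)B_{n-1}.$$

For $n\ge2C/\kappa$, this gives $B_n\le\max\{B_{n-1},\,2CM'\varepsilon/\kappa\}$. For the finitely many smaller $n$, it gives $B_n\le C(B_{n-1}+M'\varepsilon)$. This proves (5.1), and so $\|u-u_h\|_\infty\le CM'\varepsilon$.

**Summation over the eigenbasis.** Let $u_q$ be the $q$th component of $u$, and let $M_q'$ be its smallest admissible constant $M'$. The Sobolev inequality in the variable $\log t$ reads
$$\sup_{(0,1]}|v|^2\le C\int_0^1\big(|v|^2+|tv'|^2\big)\frac{dt}t.$$
Apply it to $v=t^{j-\sigma'}u_q^{(j)}$ and sum over $q$:
$$\sum_q(M_q')^2\le C\sum_{j=1}^{m+2}\int_0^1t^{2(j-\sigma')}\|u^{(j)}(t)\|^2\frac{dt}t\le\frac{CM^2}{\sigma-\sigma'}.$$
Parseval's identity completes the proof. ∎

## 6. The boundary value problem: proof of Theorem 4

We use the existence theorem of Pedas and Tamme [15, Theorem 2.1] and the derivative bounds of Stynes and Gracia [19, Theorems 3.1 and 3.2]. Under our hypotheses, they give a unique solution $u\in C^1[0,1]$ of (1.3) with $D^\delta u\in C[0,1]$ and
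$$|u^{(j)}(t)|\le Ct^{\delta-j}\qquad(2\le j\le m+2).\tag{6.1}$$
Call $w$ a *spline* if $w\in C^1[0,1]$ is piecewise polynomial with $w''\in S$.

### 6.1 Stability

Let $Y=\{g\in C(0,1]:t^\beta g(t)\to0\text{ as }t\to0\}$, and put
$$\|g\|_Y=\sup_tt^\beta|g(t)|,\qquad|g|_*=\max_{n,i}t_{n,i}^\beta|g(t_{n,i})|.$$
Let $\mathcal Ig\in J^\beta S$ interpolate $g$ at the collocation points. Proposition 4.2 with $\nu=r\beta$, together with Lemma 2.1(ii) on $I_1$, gives
$$\|\mathcal Ig\|_Y\le C|g|_*.$$

Smooth functions vanishing near $0$ are dense in $Y$. Each has the form $g=J^\beta y$ with $y$ continuous, and then $\mathcal Ig=J^\beta\Lambda y\to g$ by Theorem 2(b). Hence $\mathcal I\to\mathrm{Id}$ strongly on $Y$.

Define
$$Gg=J^\delta g-\frac{J^\delta g(1)+\alpha_1J^\alpha g(1)}{1+\alpha_0+\alpha_1}(\alpha_0+t),\qquad\mathcal Kg=b\,(Gg)'+c\,Gg.$$
For $g\in C[0,1]$, the function $Gg$ satisfies the homogeneous boundary conditions, and $LGg=\mathcal Kg-g$.

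The image under $\mathcal K$ of the unit ball of $Y$ is bounded by $C(1+t^{\alpha-\beta})$ and is equicontinuous on compact subsets of $(0,1]$. So $\mathcal K$ is compact on $Y$.

Suppose $g=\mathcal Kg$. A bound $|g|\le Ct^{-\gamma}$ with $\gamma<1$ then improves to $|g|\le C(1+t^{\alpha-\gamma})$. By iteration $g$ is bounded, and hence $g=\mathcal Kg$ is continuous on $[0,1]$. So $Gg$ solves the homogeneous problem, which forces $g=0$.

Thus $\mathrm{Id}-\mathcal K$ is invertible. Since $\|\mathcal I\mathcal K-\mathcal K\|\to0$, the operators $\mathrm{Id}-\mathcal I\mathcal K$ have uniformly bounded inverses for large $N$.

Put
$$\|w\|_X=|w(0)|+|w'(0)|+\|D^\delta w\|_Y,$$
and note that $\|w\|_\infty+\|w'\|_Y\le C\|w\|_X$. For a spline $w$, put $F=D^\delta w$, so that $F=\mathcal IF$. We can write $w=GF+p$, where $p$ is linear with coefficients bounded by $C(|\mathcal B_0w|+|\mathcal B_1w|)$. Then $(\mathrm{Id}-\mathcal I\mathcal K)F=\mathcal I(Lp-Lw)$, and therefore
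$$\|w\|_X\le C\big(|Lw|_*+|\mathcal B_0w|+|\mathcal B_1w|\big).\tag{6.2}$$
In particular, the square collocation system has a unique solution.

### 6.2 Proof of (a)

Put $R=D^\delta u-\mathcal ID^\delta u=J^\beta(u''-\Lambda u'')$. In Proposition 4.2 we have $d_1\le C$, and (6.1) gives $d_n\le Cn^{-m-\beta}$ for $n\ge2$. Taking $\nu=m+\beta$ gives $|R|\le Cn^{-m-\beta}$ on $I_n$. Hence
$$\int_0^1|R|+\sup_tt|R(t)|\le C\varepsilon_N,\qquad\varepsilon_N:=N^{-r}\sum_{n\le N}n^{r-1-m-\beta}.$$
The quantity $\varepsilon_N$ has the order stated in (a).

Splitting the integral at $t/2$ gives $|J^\alpha R(t)|\le C\varepsilon_Nt^{-\beta}$. Consequently
$$\|GR\|_\infty+\|(GR)'\|_Y+|(GR)'(0)|+\|\mathcal KR\|_Y\le C\varepsilon_N.\tag{6.3}$$

The function $\tilde u=u-GR$ is a spline, because $D^\delta\tilde u\in J^\beta S$. It satisfies the boundary conditions, and $L\tilde u-f=R-\mathcal KR$. Since $R$ vanishes at the collocation points,
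$$|L\tilde u-f|_*\le C\varepsilon_N.\tag{6.4}$$
By (6.2), $\|\tilde u-u_h\|_X\le C\varepsilon_N$. Together with (6.3), this proves (a). ∎

### 6.3 Proof of (b)

Take $m=1$, $c_1=1$ and $r=1$. Then (R) holds and $\varepsilon_N\le Ch$. For $1\le j\le N-1$, the scheme of [19] is
$$-\sum_{l=0}^{j-1}\frac{(j-l)^\beta-(j-l-1)^\beta}{h^\delta\,\Gamma(1+\beta)}(u_{l+2}-2u_{l+1}+u_l)+b(t_j)\,\partial u_j+c(t_j)u_j=f(t_j).$$
Here $\partial u_j$ is the backward difference quotient if $b(t_j)\ge0$, and the forward quotient otherwise. The boundary conditions use one-sided difference quotients.

Given a solution $(u_j)$, define a quadratic spline $U$ on $[0,t_{N-1}]$ by
$$U(t_j)=\tfrac12(u_j+u_{j+1}),\qquad U'(t_j)=(u_{j+1}-u_j)/h.$$
Extend $U$ to $I_N$ by requiring $LU(1)=f(1)$. This is possible for small $h$, since the coefficient of $U''|_{I_N}$ in that equation is $-h^\beta/\Gamma(1+\beta)+O(h)$.

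Then $u_j=U(t_j)-\frac h2U'(t_j)$ for $0\le j\le N$, and the sum in the scheme is exactly $D^\delta U(t_j)$. With $b^+=\max\{b,0\}$, the scheme becomes
$$\begin{aligned}(LU-f)(t_j)&=b^+(t_j)\big(U'(t_j)-U'(t_{j-1})\big)+\tfrac h2c(t_j)U'(t_j)\qquad(1\le j<N),\\ \mathcal B_0U-\gamma_0&=\tfrac h2U'(0),\\ \mathcal B_1U-\gamma_1&=\tfrac h2U'(1)+\alpha_1\big(U'(1)-U'(t_{N-1})\big).\end{aligned}$$
Define the seminorm
$$\mathcal E(w)=\max_{1\le j\le N}t_j^\beta|w'(t_j)-w'(t_{j-1})|+h|w'(0)|+h\|w'\|_Y.$$
By (6.2) and (6.4),
$$\|U-\tilde u\|_X\le C\big(h+\mathcal E(U)\big)\le C\big(h+\mathcal E(\tilde u)+\mathcal E(U-\tilde u)\big).\tag{6.5}$$

By (6.1) and (6.3), $\mathcal E(\tilde u)\le\mathcal E(u)+\mathcal E(GR)\le Ch$.

For any spline $w$, we also have $\mathcal E(w)\le Ch^\alpha\|w\|_X$. This follows from $w'=w'(0)+J^\alpha D^\delta w$ and
$$\int_0^{t_j}|k_\alpha(t_j-s)-k_\alpha(t_{j-1}-s)|\,s^{-\beta}ds\le Ch^\alpha t_j^{-\beta}.$$
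For $j\le2$, this inequality holds by scaling. For $j\ge3$, the range $s<t_j/2$ contributes at most $Cht_j^{\alpha-1-\beta}\le Ch^\alpha t_j^{-\beta}$. The remaining range contributes at most $Ch^\alpha t_j^{-\beta}$.

For small $h$, the last term of (6.5) can therefore be absorbed, which gives $\|U-\tilde u\|_X\le Ch$. With zero data the same argument gives $U=0$, so the scheme is uniquely solvable.

Finally, (6.3) now gives $\|U-u\|_\infty\le Ch$ and $|U'(t_j)|\le C$ for all $j$. Hence $|u_j-u(t_j)|\le Ch$. ∎

## 7. Scope

The constants and the threshold for $N$ in Theorem 4 depend on $\delta$. The theorem is therefore consistent with the slow pre-asymptotic convergence observed in [19] for $\delta$ near $1$.

Theorem 2(b) characterizes convergence for all continuous solutions. It does not decide whether a method that fails (R) only on the unit circle converges for smooth solutions. Collocation with $c_1=0$ and non-self-adjoint operators $A$ are not treated.
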